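\documentclass{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\elem{E}
\DeclareMathOperator\kf{K}
\DeclareMathOperator\hg{H}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Max{Max}
\DeclareMathOperator\fib{fib}

\newcommand\KK{{\mathcal K}}
\newcommand\cl{{\mathrm B}}
\newcommand\ida{{\mathfrak a}}
\newcommand\idb{{\mathfrak b}}
\newcommand\idi{{\mathfrak i}}

\title{
	Locally isotropic unstable \(\mathrm K\)-theory. \\
	Mayer--Vietoris sequences
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	We prove that the unstable algebraic \(\kf\)-theory of a reductive group scheme \(G\) over a commutative ring has Mayer--Vietoris sequences in all degrees below the local isotropic rank of \(G\), provided that this rank is at least \(3\). They exist for Zariski covers and Nisnevich squares of arbitrary rings and for completions of noetherian rings, with no restrictions on dimension, singularities, or residue fields. As applications we obtain a Brown--Gersten descent theorem and extend Bak's nilpotency theorem from \(\kf_1\) to higher unstable \(\kf\)-groups.
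\end{abstract}

\section{Introduction}

Let \(K\) be a unital commutative ring and \(G\) be a reductive group scheme over \(K\) of local isotropic rank at least \(r \geq 3\). For instance, \(G\) may be a Chevalley group scheme of rank \(r\) or the automorphism group of a projective module of rank \(r + 1\). Voronetsky \cite{loc-elem} constructed the elementary subgroup \(\elem_G(K) \leq G(K)\) in this generality and proved that it is normal and perfect. Quillen's plus construction with respect to this subgroup gives a connected space and the unstable \(\kf\)-groups
\[
	\KK^G(K) = \cl G(K)^+,
\quad
	\kf_i^G(K) = \pi_i\bigl(\KK^G(K)\bigr).
\]
Here \(\kf_1^G(K) = G(K) / \elem_G(K)\), and \(\kf_2^G(K)\) is the Schur multiplier of \(\elem_G(K)\). By \cite{loc-st, loc-schur} the latter agrees with the \(\kf_2\)-functor defined by the Steinberg group, apart from some cases of small rank and small residue fields.

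A basic property of stable \(\kf\)-theory is that it can be computed locally. It has Mayer--Vietoris sequences for analytic isomorphisms and Nisnevich squares \cite{karoubi, thomason-trobaugh}, and it has descent spectral sequences \cite{brown-gersten, thomason-trobaugh}. The proofs use categories of modules, so they say nothing about a single group \(G\), unless \(G\) is classical and of large rank compared with the dimension of \(K\).

Unstable versions of this property are known in the two lowest degrees. For \(\kf_1\) these are the patching lemmas going back to Suslin \cite{suslin}, see \cite{petrov-stavrova, stavrova} for isotropic groups. For \(\kf_2\) there are Tulenbaev's Zariski patching for linear Steinberg groups \cite{tulenbaev}, the weak Nisnevich excision of Lavrenov, Sinchuk, and Voronetsky for simply laced Steinberg groups \cite{lsv}, and the cosheaf property from \cite{loc-st}. Such statements lie behind normality of \(\elem_G\), centrality of \(\kf_2^G\), and the local-global principles. They are proved by calculations with generators and relations, and we know of no analogue in degrees \(\geq 3\) outside the stable range. The excision theorem of Asok, Hoyois, and Wendt \cite{ahw} holds in all degrees, but it concerns a different, homotopy invariant theory and requires homotopy invariance of torsors.

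In this paper we prove locality in all degrees below the rank. Let \(s \in K\) and let \(K'\) be a flat \(K\)-algebra with \(K / s K \cong K' / s K'\). Suppose that \(K\) is noetherian or that \(K'\) is finitely presented. Theorem \ref{mv} gives a natural exact sequence
\begin{multline} \label{mv-seq}
	\kf_{r - 1}^G(K)
	\to \kf_{r - 1}^G(K_s) \times \kf_{r - 1}^G(K')
	\to \kf_{r - 1}^G(K'_s)
	\to \kf_{r - 2}^G(K)
	\to \ldots
\\
	\ldots
	\to \kf_2^G(K'_s)
	\to \kf_1^G(K)
	\to \kf_1^G(K_s) \times \kf_1^G(K')
	\to \kf_1^G(K'_s).
\end{multline}
The range depends only on \(G\), and the group is not required to have any proper parabolic subgroup over \(K\).

We give two applications to noetherian rings of dimension \(d\). By theorem \ref{descent} the groups \(\kf_i^G(K)\) with \(i + d < r\) are computed by the Brown--Gersten spectral sequence. For example, if \(d = 1\) and \(G\) is a simply connected Chevalley group scheme, then \(\kf_1^G(K)\) is the first Zariski cohomology group of the sheaf associated with \(\kf_2^G\), whatever the singularities of \(K\) are. Next, recall that the semilocally trivial part of \(\kf_1^G(K)\) is nilpotent by theorems of Bak \cite{bak}, Hazrat and Vavilov \cite{hazrat-vavilov}, and Voronetsky \cite{loc-nilp}. Theorem \ref{nilpotency} says that it also acts nilpotently on \(\kf_i^G(K)\) for all \(2 \leq i < r\).

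The proof does not use presentations. We replace the co-localizations from \cite{loc-elem, loc-st} by ordinary ideals \(I\) in an ultrapower \(A\) of the ring. As in the work of Suslin and Wodzicki \cite{suslin-wodzicki}, excision then follows once \(\elem_G(A_s)\) is known to act trivially on the homology of the relative elementary group of \(I\). For congruence subgroups of \(\mathrm{SL}_n(\mathbb Z)\) with large \(n\) a statement of this kind is due to Calegari and Emerton \cite{calegari-emerton}, who use stability. We argue in two steps instead. First, root subgroups act nilpotently, because a certain small part of the building is highly connected. This complex is a relative of the opposite geometries from \cite{abramenko}, and we contract it along geodesics as in the Solomon--Tits theorem. Second, a nilpotent action which is also continuous must be trivial. Here we contract root subgroups by a torus, an idea familiar from Mautner's lemma and from the congruence subgroup problem \cite{raghunathan}.

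Two questions remain open. We do not know whether the range in theorem \ref{mv} is optimal, and whether the dimension may be removed from the bound in theorem \ref{descent}.

The paper is organized as follows. In \S \ref{s-elem} we collect the necessary facts about elementary groups. The connectivity result is proved in \S \ref{s-coset}, and the triviality of the action on homology (proposition \ref{trivial}) in \S \ref{s-action}. In \S \ref{s-excision} we pass to plus constructions. The three theorems are stated and proved in \S \ref{s-mv}.

\section{Elementary groups} \label{s-elem}

\subsection{Root subgroups}

We fix \(K\), \(G\), and \(r \geq 3\) as above. A \textit{ring} is a unital commutative \(K\)-algebra. Algebras denoted by \(\ida\), \(I\), \(J\) are commutative, but not necessarily unital. For such an algebra \(\ida\) over a ring \(A\) let
\[
	G(\ida) = \Ker\bigl(G(\ida \rtimes A) \to G(A)\bigr),
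\]
and similarly for other group schemes. This group does not depend on \(A\). If \(\ida\) is an ideal of \(A\), then \(G(\ida)\) is the principal congruence subgroup of \(G(A)\).

We say that \(G\) is \textit{pinned} over a ring \(A\) if \(G_A\) has an isotropic pinning \((T, \Phi)\) of rank at least \(r\) in the sense of \cite[\S 2.2]{loc-st}. Thus \(T \leq G_A\) is a split torus, and its non-zero weights on the Lie algebra form a root system \(\Phi\) with all components of rank \(\geq r\). The condition on the local isotropic rank gives elements \(f_1, \ldots, f_n \in K\) generating the unit ideal such that \(G\) is pinned over every \(K_{f_j}\). We fix these elements.

Let \(L\) be the centralizer of \(T\) and \(U_\alpha\) be the root subgroups. Since \(U_{2 \alpha} \leq U_\alpha\), we consider only indivisible roots. The following facts may be found in \cite[\S 2]{loc-st}, the last one in lemma 1(5) there.
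\begin{enumerate}

	\item[(R1)]
	\(U_\alpha\) is an affine space normalized by \(L\). It has an action \(u \mapsto u \cdot a\) of the multiplicative monoid that multiplies each coordinate by \(a\) or \(a^2\). The torus \(T\) acts by \(t u t^{-1} = u \cdot \alpha(t)\).

	\item[(R2)]
	If \(\alpha\) and \(\beta\) are linearly independent, then \([U_\alpha, U_\beta]\) lies in the product of the root subgroups from the open angle between \(\alpha\) and \(\beta\).

	\item[(R3)]
	Every choice of positive roots gives opposite parabolic subgroups \(P^\pm = U^\pm \rtimes L\). The product map \(U^- \times L \times U^+ \to G_A\) is an open embedding, we denote its image by \(\Omega\).

	\item[(R4)]
	For every \(\alpha\) there is a \textit{Weyl element} in \(U_\alpha(A)\, U_{-\alpha}(A)\, U_\alpha(A)\). It normalizes \(T\) and \(L\), and it conjugates each \(U_\beta\) to \(U_{s_\alpha(\beta)}\).

	\item[(R5)]
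	Let \(\gamma\) be a \textit{neighbor} of \(\alpha\), i.e. these roots are neither parallel nor orthogonal and there are no roots between them. Let \(\delta = s_\gamma(\alpha)\) and \(\alpha = i \gamma + j \delta\). There is \(y_0 \in U_\gamma(A)\) such that the \(\alpha\)-component of \([y_0, z]\) defines an isomorphism \(\varphi \colon U_\delta \to U_\alpha\). The \(\alpha\)-component of \([y_0 \cdot a, z]\) is \(\varphi(z) \cdot a^i\).

\end{enumerate}
By (R3), if an ideal \(\ida\) lies in the Jacobson radical of \(A\), then
\begin{equation} \label{big-cell}
	G(\ida) = U^-(\ida)\, L(\ida)\, U^+(\ida).
\end{equation}

\subsection{Relative elementary groups}

We need the following properties of the elementary subgroup from \cite{loc-elem}. The first two are theorems 2--4 there. The third one is part of the construction, where \(\elem_G\) is generated by such elements and does not depend on the chosen covering and pinnings.
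\begin{enumerate}

	\item[(E1)]
	\(\elem_G(A) \leq G(A)\) is normal and perfect. There is a scheme morphism \(\tau \colon \mathbb A^m_K \to G\) such that \(\elem_G(A) = \langle \tau(A^m) \rangle\) for every ring \(A\).

	\item[(E2)]
	If \(G\) is pinned over \(A\), then \(\elem_G(A)\) is generated by all \(U_\alpha(A)\).

	\item[(E3)]
	Choose a pinning over \(A_f\) and let \(u \in U_\alpha(A_f[\vec x])\) be the generic element, where \(\vec x\) are the coordinates on \(U_\alpha\). Then \(u \cdot f^k\) is the image of an element of \(\elem_G(A[\vec x])\) for all large \(k\).

\end{enumerate}
By (E1) the functor \(\elem_G\) preserves surjections and filtered colimits. The quotient of \(\elem_G(A)\) by the normal closure of all \(\tau(a)\, \tau(0)^{-1}\) is both cyclic and perfect, hence trivial. It follows that \(\elem_G\) also preserves finite products.

For an \(A\)-algebra \(\ida\) let
\[
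	\elem_G(A, \ida) = \elem_G(\ida \rtimes A) \cap G(\ida).
\]
This group is normalized by \(G(A)\) and contains \([\elem_G(A), G(\ida)]\). If \(\ida\) is an ideal of \(A\), then \(\elem_G(A, \ida) \leq \elem_G(A)\). The next lemma is a form of the Quillen--Suslin dilation principle.

\begin{lemma} \label{dilation}
	Let \(A\) be a ring.
	\begin{enumerate}

		\item
		If \(S \subseteq A\) is a multiplicative subset and \(\ida\) is an \(S^{-1} A\)-algebra, then \(\elem_G(A, \ida) = \elem_G(S^{-1} A, \ida)\).

		\item
		If \(g(\vec t) \in \elem_G(A_f[\vec t])\) and \(g(0) = 1\), then for all large \(k\) the element \(g(f^k \vec t)\) is the image of an element of \(\elem_G(A[\vec t])\) trivial at \(\vec t = 0\).

	\end{enumerate}
\end{lemma}
\begin{proof}
	In (1) we may assume that \(S\) is generated by one element \(f\). For a fixed pair \((A, f)\) the second claim follows from the first one with \(\ida = \vec t A_f[\vec t]\), because \(\ida \rtimes A\) is the colimit of copies of \(A[\vec t]\) along \(\vec t \mapsto f \vec t\).

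	Suppose that \(G\) is pinned over \(A_f\). By (E2) the group \(\elem_G(A_f, \ida)\) is generated by \(h U_\alpha(\ida) h^{-1}\) for \(h \in \elem_G(A_f)\). These are root subgroups of the conjugate pinnings, so they lie in \(\elem_G(A, \ida)\) by (E3). Hence both claims hold in this case.

	In general, every element of \(\elem_G(A_f, \ida)\) has the form \(g(\vec b)\), where \(g\) is as in (2) and \(\vec b\) has entries in \(\ida\). Apply the proved case to the ring \(A[\vec y]\) and the element \(f f_j\). We get \(g_j \in \elem_G(A[\vec y, \vec t])\) trivial at \(\vec t = 0\) such that
	\[
		g_j(\vec y, \vec t) = g\bigl(\vec y + (f f_j)^k \vec t\,\bigr)\, g(\vec y)^{-1}
	\]
	over \(A_{f f_j}[\vec y, \vec t]\). After increasing \(k\) this identity holds over \(A_f[\vec y, \vec t]\). Write \(\vec b = \sum_j (f f_j)^k \vec b_j\), where \(\vec b_j\) have entries in \(\ida\), and let \(\vec y_j\) be the sum of the first \(j - 1\) terms. Then \(g(\vec b)\) is the product of the elements \(g_j(\vec y_j, \vec b_j) \in \elem_G(A, \ida)\).
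\end{proof}

\subsection{Divisible algebras}

An algebra \(\ida\) is called \textit{divisible} if for every finite subset \(X \subseteq \ida\) there is \(e \in \ida\) such that \(X \subseteq e^k \ida\) for all \(k\). An ideal \(\ida\) of a ring \(A\) is \textit{regular divisible} if such \(e\) can always be chosen among the non-zero-divisors of \(A\). Both properties are preserved by localizations of \(A\).

\begin{lemma} \label{elimination}
	Let \(G\) be pinned over \(A\) and \(\ida\) be a divisible \(A\)-algebra.
	\begin{enumerate}

		\item
		For every root \(\alpha\) there are roots \(\gamma, \delta \notin \mathbb R \alpha\) such that each \(u \in U_\alpha(\ida)\) has the form \([y, z]\, z'\). Here \(y \in U_\gamma(\ida)\), \(z \in U_\delta(\ida)\), and \(z'\) is a product of elements of the groups \(U_\varepsilon(\ida)\) with \(\varepsilon\) in the open angle between \(\alpha\) and \(\delta\).

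		\item
		The group \(\elem_G(A, \ida)\) is generated by all \(U_\alpha(\ida)\).

	\end{enumerate}
\end{lemma}
\begin{proof}
	Take \(\gamma\), \(\delta\), \(y_0\), \(\varphi\), and \(i\) from (R5). By divisibility \(u = u' \cdot a^i\) for some \(u' \in U_\alpha(\ida)\) and \(a \in \ida\). Let \(y = y_0 \cdot a\) and \(z = \varphi^{-1}(u')\). The \(\alpha\)-component of \([y, z]\) is \(u\), and all other roots between \(\gamma\) and \(\delta\) lie between \(\alpha\) and \(\delta\). This proves (1).

	By (1), for each root \(\beta\) the group \(\langle U_\alpha(\ida) \mid \alpha \in \Phi \rangle\) is generated by the subgroups with \(\alpha \neq -\beta\). So it is normalized by \(U_\beta(A)\) by (R2), and (2) follows from (E2).
\end{proof}

\section{Coset complexes} \label{s-coset}

In this section \(G\) is pinned over a ring \(R\). We fix a component of the root system and replace \(T\) by the largest subtorus killed by the roots of the other components. This enlarges \(L\) and preserves (R1)--(R5). So now \(\Phi\) is irreducible of rank \(\ell \geq r\). Choose a set of positive roots.

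Let \(\Sigma\) be the unit sphere in the space dual to \(\mathbb R \Phi\), and let \(C \subseteq \Sigma\) be the closed fundamental chamber, a simplex of dimension \(\ell - 1\). For \(y \in \Sigma\) let \(P_y\) be the parabolic subgroup generated by \(L\) and all \(U_\alpha\) with \(\alpha(y) \geq 0\). If \(y\) lies in the interior of a non-empty face \(\sigma \subseteq C\), then we write \(P_\sigma = P_y\) and denote the unipotent radical by \(U_\sigma\). For an \(R\)-algebra \(R'\) consider the complex
\[
	\mathcal B(R') = (G(R') \times C) / {\sim},
\quad
	(g, y) \sim (g p, y) \text{ for } p \in P_y(R').
\]
The group \(G(R')\) acts on it, and \(P^+(R')\) fixes \(C\) pointwise.

For an element \(w\) of the Weyl group let \(n_w\) be any product of Weyl elements representing \(w\). Parabolic subgroups are their own normalizers, so the coset \(n_w P_y\) for \(y \in C\) depends only on \(w y\). We get a map
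\[
	\Sigma \to \mathcal B(R'),\, w y \mapsto (n_w, y),
\]
and the stabilizer of the image of any \(y \in \Sigma\) is \(P_y(R')\).

\begin{lemma} \label{gen-pos}
	Let \(e\) be a non-zero-divisor in the Jacobson radical of \(R\). Then there is \(g \in U^+(R_e)\) such that \(g n_w \in U^-(e R)\, P^+(R_e)\) for all \(w\).
\end{lemma}
\begin{proof}
	Let us show by induction on the length of \(v\) that there is \(g \in U^+(R_e)\) with \(g n_w \in \Omega(R_e)\) for all \(w \leq v\) in the Bruhat order. For \(v = 1\) take \(g = 1\). Suppose that \(g\) works for \(v\), and let \(\alpha\) be a simple root with \(s_\alpha v > v\). Every element \(\leq s_\alpha v\) is either \(w\) or \(s_\alpha w\) for some \(w \leq v\) with \(w^{-1} \alpha > 0\).

	Take a Weyl element \(a b c\) with \(a, c \in U_{-\alpha}(R)\) and \(b \in U_\alpha(R)\). Conjugating it by elements of \(T(R_e)\) we obtain Weyl elements \(n_k = a_k b_k c_k\) over \(R_e\) such that \(a_k = a \cdot e^k\), for arbitrarily large \(k\). If \(w \leq v\) and \(w^{-1} \alpha > 0\), then
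	\[
		g b_k\, n_w \in g n_w\, U^+(R_e),
	\quad
		g b_k\, n_k^{-1} n_w
		= g a_k^{-1}\, (n_k c_k^{-1} n_k^{-1})\, n_w
		\in g a_k^{-1} n_w\, U^+(R_e).
	\]
	The morphism \(\mathbb A^1_{R_e} \to G\), \(t \mapsto g\, (a \cdot t)^{-1} n_w\), sends the zero section into the open subscheme \(\Omega\). Hence it sends into \(\Omega\) the locus where some \(p \in R_e[t]\) with \(p(0) = 1\) is invertible. For large \(k\) the value \(p(e^k) \in 1 + e R\) is a unit, so \(g a_k^{-1} n_w \in \Omega(R_e)\). Since \(n_k^{-1} n_w\) represents \(s_\alpha w\), the element \(g b_k\) works for \(s_\alpha v\).

	Taking the longest \(v\) we get \(g n_w \in u_w P^+(R_e)\) for all \(w\), where \(u_w \in U^-(R_e)\). Conjugation of \(g\) by an element of \(T(R_e)\) conjugates all \(u_w\) by the same element. Let \(\lambda\) be a cocharacter positive on the negative roots. Then a large power of \(\lambda(e)\) moves all \(u_w\) into \(U^-(e R)\) by (R1).
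\end{proof}

\begin{prop} \label{connectivity}
	Let \(\ida\) be a regular divisible ideal contained in the Jacobson radical of \(R\). Then the subcomplex \(\Delta = G(\ida)\, C \subseteq \mathcal B(R)\) is \((\ell - 2)\)-connected.
\end{prop}
\begin{proof}
	It suffices to contract inside \(\Delta\) every union \(X\) of finitely many boundaries \(h\, \partial C\), \(h \in G(\ida)\). Choose a non-zero-divisor \(e \in \ida\) such that all these \(h\) lie in \(G(\idi)\), where \(\idi = \bigcap_k e^k R\). This is an ideal of \(R_e\) contained in the Jacobson radical of \(R_e\), and \(\idi \subseteq \ida\). We work in \(\mathcal B(R_e)\). It contains \(\mathcal B(R)\) because \(R \subseteq R_e\) and the subgroups \(P_y\) are closed.

	Take \(g\) from lemma \ref{gen-pos}. It fixes \(C\) and normalizes \(G(\idi)\), so by \eqref{big-cell} every point of \(X\) has the form \(g v y\) with \(v \in U^-(\idi)\) and \(y \in \partial C\). Fix an interior point \(o\) of \(-C\). For \(y \in \partial C\) let \(y_t\), \(0 \leq t \leq 1\), be the geodesic from \(y\) to \(o\). It is unique since \(y \neq -o\).

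	The group \(U^- \cap P_y\) is the product of the \(U_\alpha\) with \(\alpha < 0\) and \(\alpha(y) \geq 0\). Such roots are positive at \(o\), hence non-negative at all \(y_t\). In other words, \(U^- \cap P_y \leq P_{y_t}\). Therefore \(g v y \mapsto g v y_t\) is a well-defined homotopy, and it contracts \(X\) to the point \(g o\).

	This homotopy takes values in the chambers \(g v n_w C\). All of them lie in \(\Delta\), since
	\[
		g v n_w
		\in G(\idi)\, g n_w
		\subseteq G(\idi)\, U^-(e R)\, P^+(R_e)
		\subseteq G(\ida)\, P^+(R_e).
		\qedhere
	\]
\end{proof}

\section{Action on homology} \label{s-action}

All homology groups have integral coefficients. A group acts \textit{nilpotently} on a module \(M\) if there is \(d\) such that \((x_1 - 1) \cdots (x_d - 1)\, M = 0\) for all its elements \(x_1, \ldots, x_d\). This property passes to subquotients and extensions.

If \(V\) is a normal subgroup of a nilpotent group \(Q\), then \(Q\) acts nilpotently on each \(\hg_q(V)\). This standard fact follows from the Hochschild--Serre spectral sequence by induction on the length of a \(Q\)-central series of \(V\).

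\subsection{Nilpotency of root subgroups}

\begin{prop} \label{unipotent}
	Let \(A\) be a ring with a regular divisible ideal \(\ida\). Suppose that \(G\) is pinned over \(A_f\) and that \(J\) is an ideal of \(A\) on which \(f\) acts bijectively. Then each group \(U_\beta(J) \leq G(A)\) acts nilpotently on \(\hg_k(\elem_G(A, \ida))\) for \(k < r\).
\end{prop}
\begin{proof}
	Let \(\Gamma = \elem_G(A, \ida)\). The set \(S = \{f^i + a \mid i \geq 0,\, a \in \ida\}\) is multiplicative. The group \(G\) is pinned over \(R = S^{-1} A\), and \(\ida R\) is a regular divisible ideal in the Jacobson radical of \(R\). We apply \S \ref{s-coset} to the component containing \(\beta\) and choose the positive roots so that \(\beta\) is dominant. Then \(\beta\) involves every simple root, so
	\begin{equation} \label{in-radical}
		U_\beta \leq U_\sigma \text{ for all non-empty faces } \sigma \subseteq C.
	\end{equation}
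	The group \(\Gamma\) acts on \(\Delta = G(\ida R)\, C\) via the homomorphism \(\Gamma \to G(\ida R)\).

	Let \(t\) be a variable and
	\[
		J' = t\, (S^{-1} J)[t],
	\quad
		B = J' \rtimes A,
	\quad
		N = \elem_G(B, \ida J'),
	\quad
		V = U_\beta(J').
	\]
	By lemma \ref{dilation} we have \(N = \elem_G(J' \rtimes R, \ida J')\). Hence \(N\) is normal in \(G(J' \rtimes R) = G(J') \rtimes G(R)\) and contains all \(U_\alpha(\ida J')\). We claim that
	\begin{equation} \label{commute}
		[V, G(\ida R)] \leq N.
	\end{equation}
	Indeed, by \eqref{big-cell} and lemma \ref{elimination}(1) the group \(G(\ida R)\) is generated by \(L(\ida R)\) and the \(U_\gamma(\ida R)\) with \(\gamma \neq -\beta\). The commutator of an element of \(V\) with such a generator lies in a unipotent product of root subgroups. It is trivial both modulo \(J'\) and modulo \(\ida\), so it is a product of elements of the groups \(U_\alpha(\ida J')\).

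	By \eqref{commute} the product \(N \Gamma V\) is a subgroup of \(G(B)\), and \(V\) commutes with \(\Gamma\) modulo \(N\). Note also that \(N \Gamma = N \rtimes \Gamma\) lies in \(\elem_G(B, \ida B)\).

	Now we thicken \(\Delta\) so that \(V\) acts on it. For a flag \(\sigma_\bullet = (\sigma_0 \subsetneq \ldots \subsetneq \sigma_p)\) of non-empty faces of \(C\) let
	\[
		W(\sigma_\bullet) = U_{\sigma_0}(J') \rtimes P_{\sigma_p}(R) \leq G(J') \rtimes G(R).
	\]
	Removing a member of the flag can only enlarge this group. So there is a semi-simplicial set \(Y\) whose \(p\)-simplices are the pairs consisting of a flag \(\sigma_\bullet\) and a coset \(g W(\sigma_\bullet)\) with \(g \in N\, G(\ida R)\). The cosets with \(g \in G(\ida R)\) form a \(\Gamma\)-invariant copy of the barycentric subdivision of \(\Delta\), and they represent all \(N\)-orbits. By \eqref{in-radical} the group \(V\) lies in every \(W(\sigma_\bullet)\). Together with \eqref{commute} this shows that \(N \Gamma V\) acts on \(Y\) by left multiplication.

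	Consider the spectral sequence of equivariant homology
	\[
		E^1_{p q}
		= \bigoplus_{h W(\sigma_\bullet)}
			\hg_q\bigl(N \cap h\, U_{\sigma_0}(J')\, h^{-1}\bigr)
		\Rightarrow \hg^N_{p + q}(Y),
	\]
	where the sum is taken over the \(p\)-simplices with \(h \in G(\ida R)\). The group \(N V\) acts on it, and \(N\) acts trivially. By \eqref{commute} an element \(x \in V\) acts in the same way as \(h x h^{-1}\), which fixes the simplex \(h W(\sigma_\bullet)\). Thus each summand is \(V\)-invariant and isomorphic to \(\hg_q(N \cap U_{\sigma_0}(J'))\) with the conjugation action. This action is nilpotent, because \(V\) lies in the nilpotent group \(U_{\sigma_0}(J')\). There are only finitely many faces, so \(V\) acts nilpotently on each \(\hg_q^N(Y)\).

	In the spectral sequence
	\[
		\hg_p\bigl(\Gamma, \hg_q^N(Y)\bigr) \Rightarrow \hg_{p + q}^{N \Gamma}(Y)
	\]
	the group \(V\) acts only through the coefficients. Therefore there is \(d\) such that all products \((x_1 - 1) \cdots (x_d - 1)\) with \(x_i \in V\) kill \(\hg_k^{N \Gamma}(Y)\). In the commutative square
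	\[\xymatrix{
		\hg_k^\Gamma(\Delta) \ar[r] \ar[d]
	&
		\hg_k^{N \Gamma}(Y) \ar[d]
	\\
		\hg_k(\Gamma) \ar[r]
	&
		\hg_k(\elem_G(B, \ida B))
	}\]
	the right arrow is \(V\)-equivariant. The left one is surjective by proposition \ref{connectivity}, since \(k \leq r - 1\). Hence the same products kill the image of \(\hg_k(\Gamma)\) in \(\hg_k(\elem_G(B, \ida B))\).

	It remains to return to \(A\). Take \(\xi \in \hg_k(\Gamma)\) and \(u_1, \ldots, u_d \in U_\beta(J)\). The ring \(B\) is the filtered colimit of copies of \(B_0 = t J[t] \rtimes A\) along the maps \(t \mapsto c t\) for \(c \in 1 + \ida A_f\). The class \(\prod_i (u_i \cdot t - 1)\, \xi\) in \(\hg_k(\elem_G(B_0, \ida B_0))\) vanishes in the colimit, so it vanishes after one substitution \(t \mapsto c t\). Applying the homomorphism \(B_0 \to A\), \(t \mapsto 1\), we get
	\[
		\prod_{i = 1}^d (u_i \cdot c - 1)\, \xi = 0 \in \hg_k(\Gamma).
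	\]
	Finally, \(u_i \cdot c\) differs from \(u_i\) by an element of \(U_\beta(\ida J)\). This group lies in \(\Gamma\) by lemma \ref{dilation}, so \(u_i \cdot c\) and \(u_i\) act on \(\hg_k(\Gamma)\) in the same way.
\end{proof}

\subsection{Smooth modules}

Let \(G\) be pinned over a ring \(A\), let \(J\) be a divisible \(A\)-algebra, and let \(e \in A\) be a unit. By lemma \ref{elimination} the group \(\Lambda = \elem_G(A, J)\) is generated by all \(U_\alpha(J)\). We say that a \(\Lambda\)-module \(M\) is \textit{\(e\)-smooth} if for all \(m \in M\), all roots \(\alpha\), and all \(u \in U_\alpha(J)\) the element \(u \cdot e^i\) fixes \(m\) for large \(i\). Quotients of \(e\)-smooth modules are \(e\)-smooth.

\begin{lemma} \label{smooth}
	If \(M\) is \(e\)-smooth and every \(U_\alpha(J)\) acts on \(M\) nilpotently, then \(\Lambda\) acts on \(M\) trivially.
\end{lemma}
\begin{proof}
	Suppose that \(m \in M\) is fixed by \(U^+(J)\). We show that it is fixed by \(\Lambda\). Take a simple root \(\alpha\) and \(u \in U_{-\alpha}(J)\). By lemma \ref{elimination}(1) the element \(u\) is a product of root elements with roots different from \(\pm \alpha\). Choose a cocharacter \(\lambda\) of \(T\) that is zero on \(\alpha\) and negative on the other simple roots, and conjugate this product by a large power of \(\lambda(e)\). The element \(u\) does not change. The factors with positive roots stay in \(U^+(J)\), and the factors with negative roots now fix \(m\) by smoothness. Hence \(u\) fixes \(m\). We see that \(m\) is fixed by all root subgroups of the adjacent system of positive roots. Repeating the argument, we reach every root.

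	The group \(U^+(J)\) has a normal series in which each step adds one root subgroup, so it acts on \(M\) nilpotently. Applying the previous paragraph to \(M\), to \(M / M^\Lambda\), and so on, we find that \(\Lambda\) acts nilpotently. It now suffices to check that an element \(m\) fixed by \(\Lambda\) modulo \(M^\Lambda\) lies in \(M^\Lambda\).

	For such \(m\) the map \(\psi(x) = x m - m\) is a homomorphism from \(\Lambda\) to the abelian group \(M^\Lambda\). Write an element \(u \in U_\alpha(J)\) as \([y, z]\, z'\) by lemma \ref{elimination}(1), and choose a cocharacter \(\lambda\) that is zero on \(\alpha\) and positive on \(\delta\). Conjugation by a large power of \(\lambda(e)\) gives another such decomposition of the same \(u\), where all factors of \(z'\) fix \(m\). Thus \(\psi(u) = 0\).
\end{proof}

\subsection{Co-localization in ultrapowers} \label{s-ultra}

In this subsection \(K\) is noetherian and \(\widetilde K\) is a flat \(K\)-algebra. Fix a non-principal ultrafilter on \(\mathbb N\). Let \(A = {}^* \widetilde K\) and \({}^* \mathbb N\) be the corresponding ultrapowers. The powers \(a^p \in A\) are defined for all \(a \in K\) and \(p \in {}^* \mathbb N\), and we let
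\[
	I_a = \bigcup_{p \text{ infinite}} a^p A.
\]
This ideal plays the role of the co-localization at \(a\). It is divisible, since for a subset of \(a^p A\) we may take \(e = a^{\lfloor \sqrt p \rfloor}\). The \(a\)-power torsion of \(K\) is killed by a fixed power of \(a\). By flatness the same is true for \(\widetilde K\), and hence for \(A\). It follows that \(a\) acts on \(I_a\) bijectively, so \(I_a\) is also an ideal of \(A_a\). By lemma \ref{dilation} we have \(\elem_G(A, I_a) = \elem_G(A_a, I_a)\), and this group is normalized by \(G(A_a)\).

\begin{prop} \label{trivial}
	For every \(s \in K\) the group \(\elem_G(A_s)\) acts trivially on \(\hg_k(\elem_G(A, I_s))\) for \(k < r\).
\end{prop}
\begin{proof}
	Factoring \(K\) and \(\widetilde K\) by their \(s\)-power torsion changes neither \(A_s\) nor \(I_s\). So we assume that \(s\) is a non-zero-divisor.

	There is a decomposition \(1 = \sum_j a_j\) with \(a_j \in I_{f_j}\). Let \(b_j = a_1 + \ldots + a_j\). For every \(x \in A_s^m\) the element \(\tau(x)\, \tau(0)^{-1}\) is the product of
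	\[
		\tau(b_j x)\, \tau(b_{j - 1} x)^{-1} \in \elem_G(A_s, I_{f_j} A_s).
	\]
	Since \(\elem_G(A_s)\) is the normal closure of such elements, it suffices to prove that \(\elem_G(A_s, I_f A_s)\) acts trivially, where \(f\) is one of the \(f_j\).

	Take a class \(\xi \in \hg_k(\elem_G(A, I_s))\) and a character \(\chi\) of this homology group with values in \(\mathbb Q / \mathbb Z\). We have to show that \(\chi(g \xi) = \chi(\xi)\) for \(g \in \elem_G(A_s, I_f A_s)\). The ideal \(I_s\) is the directed union of the ideals
	\[
		\ida_p = \bigcup_{q / p \text{ infinite}} s^q A
	\]
	over all infinite \(p\). Choose \(p\) such that \(\xi\) comes from \(M = \hg_k(\elem_G(A, \ida_p))\), and let \(e = s^p \in I_s\). Then \(\ida_p\) is an ideal of \(A_e\). It is regular divisible, since for a subset of \(s^q A\) we may use the element \(s^{\lfloor \sqrt{p q} \rfloor}\). By lemma \ref{dilation} we have \(\elem_G(A, \ida_p) = \elem_G(A_e, \ida_p)\), so \(G(A_e)\) acts on \(M\).

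	Let \(J = I_f A_e\) and \(\Lambda = \elem_G(A_e, J) = \elem_G(A_{e f}, J)\). This group contains \(\elem_G(A_s, I_f A_s)\). Let \(\chi' \in \Hom(M, \mathbb Q / \mathbb Z)\) be the restriction of \(\chi\), and let \(M'\) be the \(\Lambda\)-submodule generated by \(\chi'\). By proposition \ref{unipotent} for the ring \(A_e\), every \(U_\alpha(J)\) acts nilpotently on \(M\), hence also on \(M'\).

	The module \(M'\) is \(e\)-smooth. Indeed, \(\chi'\) is fixed by \(\elem_G(A, I_s)\), because this group acts trivially on its own homology. Take \(x \in \Lambda\) and \(u \in U_\alpha(J)\). The element \(x^{-1}\, (u \cdot t)\, x\) lies in \(\elem_G(A_e[t])\) by lemma \ref{dilation}(1) and is trivial at \(t = 0\). By lemma \ref{dilation}(2)
	\[
		x^{-1}\, (u \cdot e^i)\, x \in \elem_G(A, e A) \leq \elem_G(A, I_s)
	\]
	for large \(i\), i.e. \(u \cdot e^i\) fixes \(x \chi'\). Now lemma \ref{smooth} for the ring \(A_{e f}\) shows that \(\Lambda\) fixes \(\chi'\), as required.
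\end{proof}

\section{Excision} \label{s-excision}

We consider \(\KK^G\) as a functor from rings to pointed spaces. It preserves filtered colimits and finite products up to homotopy, since \(G\) and \(\elem_G\) do. The symbol \(\fib\) denotes the homotopy fiber over the base point. The \textit{total fiber} of a commutative square is the fiber of the map between the fibers of two parallel sides, it does not depend on the chosen direction. For an ideal \(I\) of a ring \(A\) let
\[
	\KK^G(A, I) = \fib\bigl(\KK^G(A) \to \KK^G(A / I)\bigr).
\]

\begin{lemma} \label{plus-fiber}
	Suppose that \(\elem_G(A)\) acts trivially on \(\hg_k(\Gamma)\) for \(k < r\), where \(\Gamma = \elem_G(A, I)\). Let \(F\) be the base component of \(\KK^G(A, I)\) and \(\widetilde F\) be its universal cover. Then the natural map \(\cl G(I) \to F\) induces an isomorphism \(G(I) / \Gamma \cong \pi_1(F)\). The resulting map \(\hg_k(\Gamma) \to \hg_k(\widetilde F)\) is bijective for \(k < r\) and surjective for \(k = r\).
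\end{lemma}
\begin{proof}
	Let \(E = \elem_G(A)\) and \(\overline E = \elem_G(A / I)\). The group \(\Gamma \rtimes E = \elem_G(I \rtimes A)\) is perfect and \(E\) acts trivially on \(\hg_1(\Gamma)\), so \(\Gamma\) is perfect. The preimage of \(\overline E\) in \(G(A)\) is \(D = G(I)\, E\), and \(F = \fib(\cl D^+ \to \cl \overline E^+)\).

	The space \(Z = \fib(\cl \overline E \to \cl \overline E^+)\) is acyclic, and \(\widetilde E = \pi_1(Z)\) is the universal central extension of \(\overline E\). Let \(F_1 = \fib(\cl D \to \cl \overline E^+)\). This space fibers over \(Z\) with the fiber \(\cl G(I)\), and \(\pi_1(F_1) = D \times_{\overline E} \widetilde E\). The map \(F_1 \to F\) is a base change of \(\cl D \to \cl D^+\), so it is acyclic. In particular, \(\pi_1(F_1) \to \pi_1(F)\) is surjective and has a perfect kernel \(\Pi'\).

	Recall that \([E, G(I)] \leq \Gamma\). Thus \(E / \Gamma\) is a central extension of \(\overline E\), and there is a homomorphism \(\rho \colon \widetilde E \to E / \Gamma\) over \(\overline E\). For the same reason
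	\[
		\theta \colon \pi_1(F_1) \to G(I) / \Gamma,\,
		(x, y) \mapsto x \Gamma\, \rho(y)^{-1}
	\]
	is a homomorphism. It is surjective, and its kernel \(\Pi \leq E \times_{\overline E} \widetilde E\) is an extension of \(\widetilde E\) by \(\Gamma\). So \(\Pi\) is perfect.

	We claim that \(\Pi' = \Pi\). The group \(\Pi'\) has trivial image in \(\pi_1(\cl D^+) = D / E\). Hence \(\theta(\Pi')\) lies in the abelian group \((E \cap G(I)) / \Gamma\), and it is trivial by perfectness. Conversely, the image of \(\Pi\) in \(\pi_1(F)\) lies in the kernel of \(\pi_1(F) \to D / E\). This kernel is a quotient of \(\pi_2(\cl \overline E^+)\), so the image is also trivial.

	It follows that \(\pi_1(F) \cong G(I) / \Gamma\), and that \(\widetilde F\) has the same homology as the cover of \(F_1\) with the fundamental group \(\Pi\). This cover fibers over \(Z\) with the fiber \(\cl \Gamma\), and the monodromy is given by conjugation by elements of \(E\). In its Serre spectral sequence we have \(E^2_{0 q} = \hg_q(\Gamma)\) and \(E^2_{p q} = 0\) for \(p > 0\) whenever \(q < r\), because \(Z\) is acyclic. This gives the last claim.
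\end{proof}

\begin{prop} \label{excision}
	In the setting of \S \ref{s-ultra} let \(s \in K\) and \(I = I_s\). Then the fiber of \(\KK^G(A, I) \to \KK^G(A_s, I)\) is \((r - 1)\)-connected.
\end{prop}
\begin{proof}
	By proposition \ref{trivial} we may apply lemma \ref{plus-fiber} to both \((A, I)\) and \((A_s, I)\), with the same groups \(G(I)\) and \(\Gamma\). So the map between the base components is an isomorphism on \(\pi_1\). On the homology of the universal covers it is bijective in degrees \(< r\) and surjective in degree \(r\). By the Hurewicz theorem this map is \(r\)-connected.

	It remains to check that no other component goes to the base component. The set \(\pi_0(\KK^G(A, I))\) consists of the cosets of the image of \(G(A)\) in \(G(A / I)\), and similarly for \(A_s\). We have \(A = A_s \times_{A_s / I} A / I\), and \(G\) preserves fiber products. Hence an element of \(G(A / I)\) lifts to \(G(A)\) as soon as its image in \(G(A_s / I)\) lifts to \(G(A_s)\).
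\end{proof}

The following lemma brings us back from the ultrapowers.

\begin{lemma} \label{transfer}
	Let \(\Theta\) be a functor from the category of ring homomorphisms to the category of pointed sets that preserves filtered colimits. Then for every ring \(K'\) the map \(\Theta(K \to K') \to \Theta({}^* K \to {}^* K')\) has trivial kernel.
\end{lemma}
\begin{proof}
	The arrow \({}^* K \to {}^* K'\) is a filtered colimit of arrows \(B \to B'\), where \(B\) is a finitely presented \(K\)-algebra and \(B'\) is a finitely presented \((B \otimes_K K')\)-algebra. Each of them is described by a finite system of equations over the two-sorted structure \(K \to K'\). This system has a solution in the ultrapower, so by \L o\'s's theorem it has a solution in the structure itself. In other words, \(K \to K'\) is a retract of \(B \to B'\).
\end{proof}

\section{Mayer--Vietoris sequences} \label{s-mv}

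\begin{theorem} \label{mv}
	Let \(K\) be a unital commutative ring and \(G\) be a reductive group scheme over \(K\) of local isotropic rank at least \(r \geq 3\). Let \(s \in K\) and let \(K'\) be a flat \(K\)-algebra such that \(K / s K \to K' / s K'\) is an isomorphism. Suppose that \(K\) is noetherian or that \(K'\) is finitely presented over \(K\). Then the total fiber of the square
	\[\xymatrix{
		\KK^G(K) \ar[r] \ar[d]
	&
		\KK^G(K') \ar[d]
	\\
		\KK^G(K_s) \ar[r]
	&
		\KK^G(K'_s)
	}\]
	is \((r - 2)\)-connected. In particular, there is a natural exact sequence \eqref{mv-seq}.
\end{theorem}
\begin{proof}
	If \(K'\) is finitely presented, then all the data descend to a finitely generated subring of \(K\). This includes the flatness of \(K'\), the isomorphism modulo \(s\), the elements \(f_j\), and the pinnings. Total fibers commute with filtered colimits, so we may assume that \(K\) is noetherian. By lemma \ref{transfer} applied to the homotopy sets of the total fiber, it suffices to prove the claim for \(A = {}^* K\) and \(A' = {}^* K'\) in place of \(K\) and \(K'\).

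	Let \(I \subseteq A\) and \(I' \subseteq A'\) be the ideals \(I_s\) of these rings. By flatness \(K / s^k K \cong K' / s^k K'\) for all \(k \in \mathbb N\). Hence \(A / s^p A \cong A' / s^p A'\) for all \(p \in {}^* \mathbb N\), and \(A / I \cong A' / I'\). For a ring \(B\) let
	\[
		\mathcal L(B) = \fib\bigl(\KK^G(B) \to \KK^G(B_s)\bigr),
	\]
	and consider the maps
	\[
		\mathcal L(A) \to \mathcal L(A') \to \mathcal L(A' / I') = \mathcal L(A / I).
	\]
	The fiber of the composition is the fiber of \(\KK^G(A, I) \to \KK^G(A_s, I)\), since both are the total fiber of one square. It is \((r - 1)\)-connected by proposition \ref{excision}. By the same proposition the fiber of the second map is \((r - 1)\)-connected. Therefore the fiber of the first map is \((r - 2)\)-connected, and this is the required total fiber.

	Let \(X\) be the homotopy pullback of the square without \(\KK^G(K)\). We have proved that \(\kf_i^G(K) \to \pi_i(X)\) is bijective for \(1 \leq i \leq r - 2\) and surjective for \(i = r - 1\). Substituting this into the long exact sequence of \(X\) we obtain \eqref{mv-seq}, where the map from each product is \((x, y) \mapsto x y^{-1}\).
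\end{proof}

The spaces \(\KK^G(K_a)\) form a presheaf on the principal open subsets of \(\Spec(K)\). If \(K\) is noetherian and finite dimensional, we denote by \(\mathbb H(U, \KK^G)\) the sections of the associated Zariski homotopy sheaf over \(U\). The homotopy groups of \(\mathbb H(\Spec(K), \KK^G)\) are the abutment of the Brown--Gersten spectral sequence \cite{brown-gersten}
\[
	E_2^{p q} = \hg^p\bigl(\Spec(K), \underline \kf_q^G\bigr) \Rightarrow \pi_{q - p},
\]
where \(\underline \kf_q^G\) is the sheaf associated with \(\kf_q^G\). As usual for spaces, it is fringed in the lowest degrees.

\begin{theorem} \label{descent}
	Let \(K\) be a noetherian ring of Krull dimension \(d\) and \(G\) be a reductive group scheme over \(K\) of local isotropic rank at least \(r \geq 3\). Then for \(i \geq 1\) the map
	\[
		\kf_i^G(K) \to \pi_i\, \mathbb H\bigl(\Spec(K), \KK^G\bigr)
	\]
	is bijective if \(i + d < r\) and surjective if \(i + d = r\).
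\end{theorem}
\begin{proof}
	For a localization \(B = S^{-1} K\) let
	\[
		\mathcal Z(B) = \fib\Bigl(
			\KK^G(B)
			\to \varinjlim_{a \in S} \mathbb H\bigl(\Spec(K_a), \KK^G\bigr)
		\Bigr).
	\]
	This functor preserves filtered colimits and finite products. It is contractible on local rings, because sheafification does not change stalks. For \(a \in B\) let \(B_{1 + a B}\) be the localization at the multiplicative set \(1 + a B\). The square formed by \(B\), \(B_a\), \(B_{1 + a B}\), and \((B_{1 + a B})_a\) is a filtered colimit of Zariski squares. By theorem \ref{mv} its image under \(\mathcal Z\) has an \((r - 2)\)-connected total fiber.

	We show by induction on \(\dim(B)\) that \(\pi_i(\mathcal Z(B))\) is trivial for \(0 \leq i \leq r - 1 - \dim(B)\). A zero-dimensional \(B\) is a finite product of local rings, so let \(\dim(B) \geq 1\). Then \(i \leq r - 2\). Suppose that \(y \in \pi_i(\mathcal Z(B))\) is non-trivial, and choose an ideal \(\idb\) maximal among those for which \(y\) remains non-trivial over \(B' = B_{1 + \idb}\). This ideal is proper, so it lies in a maximal ideal \(\mathfrak m\).

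	The element \(y\) vanishes over \(B_{\mathfrak m}\), hence over \(B'_a\) for some \(a \notin \mathfrak m\). By the maximality of \(\idb\) it also vanishes over \(B'_{1 + a B'} = B_{1 + \idb + a B}\). Thus its image over \(B'\) comes from \(\pi_{i + 1}\) of \(\mathcal Z((B'_{1 + a B'})_a)\). The element \(a\) lies in the Jacobson radical of \(B'_{1 + a B'}\), so the dimension of \((B'_{1 + a B'})_a\) is less than \(\dim(B)\). By induction this homotopy group is trivial, a contradiction.
\end{proof}

The group \(G(K)\) acts on all \(\kf_i^G(K)\) through the fundamental group \(\kf_1^G(K)\). Let \(G^0(K) \leq G(K)\) be the subgroup of elements that become elementary over every semilocalization of \(K\). For a simply connected Chevalley group scheme \(G^0(K) = G(K)\). The proof of the last theorem follows Bak's localization-completion method \cite{bak}, with proposition \ref{excision} in place of commutator calculations.

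\begin{theorem} \label{nilpotency}
	Let \(K\) be a noetherian ring with \(\dim(\Max(K)) = d < \infty\) and \(G\) be a reductive group scheme over \(K\) of local isotropic rank at least \(r \geq 3\). Then
	\[
		(g_0 - 1) \cdots (g_d - 1)\, \kf_i^G(K) = 0
	\]
	for all \(g_0, \ldots, g_d \in G^0(K)\) and \(2 \leq i < r\).
\end{theorem}
\begin{proof}
	Suppose that \(g \in G(K)\) is elementary over \(K_s\) and that \(y \in \kf_i^G(K)\) vanishes over \(K_{1 + s K}\). We claim that \(g y = y\). Let \(A = {}^* K\) and \(I = I_s\). The homomorphism \(K \to A / I\) factors through \(K_{1 + s K}\), so the image of \(y\) in \(\kf_i^G(A)\) lifts to \(\pi_i(\KK^G(A, I))\). By proposition \ref{excision} this group is \(G(A)\)-equivariantly isomorphic to \(\pi_i(\KK^G(A_s, I))\). The element \(g\) acts on the latter through \(\kf_1^G(A_s)\), i.e. trivially. Thus \(g y - y\) vanishes over \(A\), and it is zero by lemma \ref{transfer}.

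	Now choose a point in each irreducible component of \(\Max(K)\). The element \(g_0\) is elementary over the semilocalization at these points, hence over \(K_s\) for some \(s\) outside all of them. The maximal spectrum of \(K_{1 + s K}\) is the zero set of \(s\) in \(\Max(K)\). It has dimension at most \(d - 1\), and it is empty if \(d = 0\). By induction on \(d\) all elements of \((g_1 - 1) \cdots (g_d - 1)\, \kf_i^G(K)\) vanish over \(K_{1 + s K}\). By the claim they are fixed by \(g_0\).
\end{proof}

\end{document}
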